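\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\newcommand{\ot}{\otimes}
\newcommand{\ext}{\,|\,}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cb}{\overline{C}}

\begin{document}

\title[A Galois correspondence for finite extensions]{Jacobson-Bourbaki correspondence for coideal subrings without depth two or flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadison's Galois correspondence pairs the left depth three intermediate division rings of a ring extension $A \ext C$ with the Galois left coideal subrings of $\End {}_CA_C$. His theorem assumes that $A \ext C$ is depth two, that $C$ is a division ring, that $A$ is augmented, and that $A$ is faithfully flat over the centralizer $A^C$. We prove the correspondence assuming only that $A \ot_C A$ is a finitely generated right $A$-module. It therefore holds for every depth two extension and for every extension with $A_C$ finitely generated. It fails if no finiteness at all is assumed. For depth two extensions we extend the correspondence to all intermediate division rings, and to all semisimple intermediate rings when $C$ is semisimple. An example shows that an intermediate field of a depth two extension need not be depth three.
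\end{abstract}
\maketitle

\section{Introduction}

A ring extension $A \supseteq C$ has a centralizer $V = A^C$ and a ring of bimodule endomorphisms $S = \End {}_CA_C$, which is a bialgebroid over $V$ when the extension is depth two (D2) \cite{KS}. An intermediate ring $B$ determines the subring $\End {}_CA_B$ of $S$, and a left coideal subring $\J \subseteq S$ determines a ring of invariants $A^{\J}$. Kadison calls $\J$ \emph{Galois} if ${}_V\J$ is finite projective and $A$ has no nontrivial $\J$-stable left ideal. His main theorem \cite[Theorem 6.3]{K1}, which also appears in \cite{K2}, pairs these subrings with the left depth three (D3) intermediate division rings, under four hypotheses:
\begin{enumerate}
\item[(a)] $A \ext C$ is D2;
\item[(b)] $C$ is a division ring;
\item[(c)] $A$ is augmented, i.e., has a homomorphism to a division ring;
\item[(d)] $A_V$ is faithfully flat.
\end{enumerate}

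Our main result, Theorem~\ref{th-main}, replaces all four by one weak consequence of (a): \emph{the correspondence holds whenever the right $A$-module $A \ot_C A$ is finitely generated}. Hypotheses (b) and (c) are easy to remove. The work lies in removing (a) and (d). Faithful flatness can fail even for a D2 extension of a field. We show instead that, as soon as one Galois left coideal subring exists, every $A$-$C$-subbimodule of $A^n$ is generated by elements commuting with $C$.

Two questions then remain about the scope of the correspondence, and both have negative answers. The first is whether it holds for all ring extensions. It does not hold for the bounded operators on Hilbert space over $\mathbb{C}$ (Proposition~\ref{prop-BH}). The second is whether all intermediate division rings of a D2 extension are D3. This is so under hypothesis (d) (Corollary~\ref{cor-ff}), but not in general (Proposition~\ref{prop-notD3}). The missing division rings are recovered in Theorem~\ref{th-all}, where projectivity of $\J$ is weakened to the condition that $S/\J$ be torsionless over $V$. That theorem covers semisimple intermediate rings as well.

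Section~2 contains the definitions and a reduction to the case where $C$ is a division ring. Section~3 proves the generation property. The main theorem is in Section~4, its extension for depth two is in Section~5, and the counterexamples are in Section~6.

\subsection{Historical remarks}
The Jacobson-Bourbaki theorem \cite[Section 8.2]{J} describes the division subrings $B$ of finite codimension in a division ring $A$ by their endomorphism rings $\End A_B$. Sweedler \cite{Sw} gave a version for corings, which Cuadra and G\'omez-Torrecillas \cite{CG} extended to simple artinian subrings. These results use rings and corings over $A$. The additional problem in \cite{K1} is to descend from $A$ to $V$, and it is there that (d) is used. Generation of subobjects occurs as a hypothesis in the criterion for Galois corings in \cite[Section 1]{CG}; in our setting it is a conclusion. Correspondences with coideal subalgebras are also known for subfactors \cite{NV} and for outer Hopf algebra actions \cite{MY}. Coideal subrings of a Hopf algebroid are compared with its quotients in \cite{EGSV}.

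We follow Kadison in factoring the correspondence through $\End A_B$. Section~3 borrows two ideas from elsewhere. The use of a regular object, and the principle that duality makes projectives injective, come from the finite tensor categories of Etingof and Ostrik \cite{EO}. The choice of a simple object maximizing a ratio of dimensions is modelled on Skryabin's proof of projectivity over comodule algebras \cite{Sk1}. In Theorem~\ref{th-gen} neither an antipode nor a rigid category is given, and we obtain the necessary duality by counting dimensions.

\section{Definition and first properties of left coideal subrings}

Rings are nonzero and unital, subrings share the identity, and semisimple rings are artinian. Fix $C \subseteq A$. For a $C$-$C$-bimodule $M$, put $M^C = \{ m : cm = mc \text{ for all } c \in C\}$. Let $V = A^C$ and $S = \End {}_CA_C$. For an intermediate ring $B$, put $\J_B = \End {}_CA_B$.

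Left and right multiplications on $A$ are denoted by $\lambda_a$ and $\rho_a$. We regard $\End A_B$ as an $A$-$A$-bimodule by $afa' = \lambda_a \circ f \circ \lambda_{a'}$, so that $(\End A_B)^C = \J_B$. For a bimodule $M$, we write $\add M$ for the category of bimodules isomorphic to a direct summand of some $M^n$, and $\langle M \rangle$ for the abelian category of those isomorphic to a subquotient of some $M^n$.

An intermediate ring $B$ is \emph{left D3} if ${}_CA \ot_B A_A \in \add {}_CA_A$. By \cite[Section 2]{K1}, this is equivalent to the existence of finitely many $t_j \in (A \ot_B A)^C$ and $\beta_j \in \J_B$, called quasibases, with
\begin{equation}\label{eq-qb}
y \ot_B 1 = \sum_j t_j \beta_j(y) \qquad (y \in A).
\end{equation}
We write $t = t^1 \ot t^2$, suppressing a sum. Right D3 is defined with $A$-$C$-bimodules. Taking $B = C$ defines left and right D2 extensions, and D2 means both.

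\begin{definition}
A \emph{left coideal subring} of $S$ is a subring $\J \supseteq \lambda(V)$ such that for each $\alpha \in \J$ there are finitely many $\alpha_i' \in S$ and $\alpha_i'' \in \J$ with
\begin{equation}\label{eq-coideal}
\alpha(xy) = \sum_i \alpha_i'(x)\alpha_i''(y) \qquad (x,y \in A).
\end{equation}
Its invariants are $A^{\J} = \{ b \in A : \alpha(b) = \alpha(1)b \text{ for all } \alpha \in \J \}$. We call $\J$
\begin{enumerate}
\item \emph{irreducible} if $0$ and $A$ are the only $\J$-stable left ideals of $A$;
\item \emph{completely reducible} if each $\J$-stable left ideal has a complementary $\J$-stable left ideal;
\item \emph{Galois} if it is irreducible and ${}_V\J$ is finitely generated projective.
\end{enumerate}
\end{definition}

For a D2 extension, $S \ot_V S \cong \Hom({}_CA \ot_C A_C, {}_CA_C)$, and the coproduct $\Delta(\alpha)$ corresponds to $x \ot y \mapsto \alpha(xy)$ \cite[Sections 3, 4]{KS}. So eq.~(\ref{eq-coideal}) says that $\Delta(\J)$ lies in the image of $S \ot_V \J$, and our Galois left coideal subrings are those of \cite{K1}. In the form above, the definition makes sense for any extension.

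Let $A\J$ be the left $A$-submodule of $\End A_C$ generated by $\J$.

\begin{lemma}\label{lem-density}
Let $\J$ be a left coideal subring.
\begin{enumerate}
\item $A\J$ is a ring, $A^{\J}$ is an intermediate ring, and $\End {}_{A\J}A = \rho(A^{\J})$.
\item If $\J$ is completely reducible, then $B = A^{\J}$ is semisimple, and it is a division ring iff $\J$ is irreducible. If moreover $A_B$ is finitely generated, then $A\J = \End A_B$.
\item If $A\J = \End A_B$ for a semisimple intermediate ring $B$ with $A_B$ finitely generated, then $\J$ is completely reducible and $A^{\J} = B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Eq.~(\ref{eq-coideal}) gives $\alpha \circ \lambda_x \in A\J$, so $A\J$ is a ring. An additive map commuting with $\lambda(A)$ is some $\rho_b$. If it commutes with $\J$, evaluation at $1$ gives $b \in A^{\J}$. Conversely, for $b \in A^{\J}$,
$$\alpha(xb) = \sum_i \alpha_i'(x)\alpha_i''(1)b = \alpha(x)b.$$
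Clearly $C \subseteq A^{\J}$, so (1) holds.

The $A\J$-submodules of $A$ are the $\J$-stable left ideals. In (2), $A$ is thus a cyclic semisimple $A\J$-module, and so has finite length. The assertions follow from Schur's lemma and the density theorem for semisimple modules \cite[Section 4.3]{J}.

In (3), $A_B$ is faithful, hence a progenerator. By Morita theory $\End A_B$ is semisimple and has commutant $\rho(B)$.
\end{proof}

The next lemma is essentially in \cite[Sections 2, 4, 5]{K1}. We give the proof to show that depth two is not needed.

\begin{lemma}\label{lem-D3}
Let $B$ be an intermediate ring.
\begin{enumerate}
\item If $B$ is left D3, then $\J_B$ is a left coideal subring, ${}_V\J_B$ is finitely generated projective, and $A\J_B = \End A_B$.
\item If $A_B$ is finitely generated projective and $\End A_B \in \add {}_AA_C$, then $B$ is left D3.
\end{enumerate}
\end{lemma}
\begin{proof}
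For $f \in \End A_B$, eq.~(\ref{eq-qb}) gives
$$ f(xy) = \sum_j f(xt_j^1)t_j^2\,\beta_j(y). $$
Taking $x = 1$ shows that the $\beta_j$ generate $\End A_B$ over $A$. If $f \in \J_B$, then $f(-t_j^1)t_j^2 \in S$, which gives eq.~(\ref{eq-coideal}). The maps $f \mapsto f(t_j^1)t_j^2 \in V$ and the elements $\beta_j$ are dual bases for ${}_V\J_B$.

For (2), apply $\Hom({}_A-, {}_AA)$. It takes ${}_AA_C$ to ${}_CA_A$, and it takes $\End A_B \cong A \ot_B \Hom(A_B,B_B)$ to $A \ot_B A$.
\end{proof}

The \emph{dominion} of $C$ in $A$ (a notion due to Isbell) is the subring
$$\Cb = \{ a \in A : a \ot_C 1 = 1 \ot_C a \}.$$

\begin{lemma}\label{lem-dom}
Let $C \subseteq A$ be any ring extension.
\begin{enumerate}
\item Replacing $C$ by $\Cb$ changes neither $A \ot_C A$, $V$, $S$, the D2 conditions, nor the D3 conditions on a ring $B \supseteq \Cb$.
\item Every semisimple intermediate ring contains $\Cb$. If there is an intermediate division ring, then $\Cb$ is a division ring.
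\item If $B$ is a division subring and $A \ot_B A_A$ is finitely generated, then $A_B$ is finite dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $A \ot_C A = A \ot_{\Cb} A$. If $M$ is an $A$-$A$-bimodule and $m \in M^C$, the map $x \ot_C y \mapsto xmy$ shows that $m \in M^{\Cb}$. If $f \in \End A_C$, the maps $x \ot_C y \mapsto f(ax)y$ show that $f$ is right $\Cb$-linear. The same holds on the left. Hence $V$, $S$ and the possible quasibases are unchanged.

(2) If $B$ is semisimple, choose a projection $p: A_B \to B_B$. Applying $x \ot y \mapsto p(x)y$ to $a \ot 1 = 1 \ot a$ gives $a = p(a) \in B$. Also $\Cb$ is the centralizer of $1 \ot 1$, so it contains the inverse of each of its elements that is invertible in $A$.

(3) A basis of $A_B$ gives a basis of the free right $A$-module $A \ot_B A$, and every basis of a finitely generated free module is finite.
\end{proof}

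\section{Bimodules generated by their centralizers}

Our substitute for faithful flatness is the following property of $A \ext C$:
\begin{equation}\tag{G}
K = AK^C \quad \text{for every } K \in \langle {}_AA_C \rangle .
\end{equation}

\begin{lemma}\label{lem-descent}
Assume {\rm (G)}, and let $\J \subseteq S$ be a finitely generated projective left $V$-submodule. Then
$$ A\J \cong A \ot_V \J \in \add {}_AA_C \qquad \text{and} \qquad (A\J)^C = \J. $$
\end{lemma}
\begin{proof}
Make $A \ot_V \J$ an $A$-$C$-bimodule through its first factor. Since $\J$ is a summand of some $V^n$, this bimodule lies in $\add {}_AA_C$, and $\alpha \mapsto 1 \ot \alpha$ identifies $\J$ with $(A \ot_V \J)^C$. The kernel $K$ of the bimodule epimorphism $A \ot_V \J \to A\J$ therefore has $K^C = 0$. By (G), $K = 0$.
\end{proof}

To establish (G) we use a result of Gabber \cite[2.14, 2.17]{D}: \emph{if an abelian category of the form $\langle X \rangle$ is linear over a field, its objects have finite length, and its Hom spaces are finite dimensional, then it is equivalent to the category of finite dimensional modules over a finite dimensional algebra.} In particular it has finitely many simple objects, projective covers and injective hulls.

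\begin{theorem}\label{th-gen}
Let $C \subseteq B$ be division subrings of a ring $A$, with $A_C$ finite dimensional and $\End A_B = A\J_B$. Then $A \ext C$ satisfies {\rm (G)}, and $\dim {}_BA = \dim A_B$.
\end{theorem}
\begin{proof}
Let $d = \dim A_B$ and $U = \Hom(A_B,B_B)$. This is a $B$-$A$-subbimodule of $\End A_B$ with $\dim {}_BU = d$. The left $A$-module $\End A_B \cong A \ot_B U$ is finitely generated, so finitely many elements of $\J_B$ generate it. They define an epimorphism of $A$-$C$-bimodules
\begin{equation}\label{eq-epi}
A^n \longrightarrow A \ot_B U.
\end{equation}
In particular $U_C$ is finite dimensional. Put $\M = \langle {}_BU_C \rangle$. We will show that $\M$ contains ${}_BA_C$ and that $U$ is a generator of $\M$.

\smallskip
\emph{Step 1: the category $\M$.}
The objects of $\M$ are finite dimensional on both sides. Write $|M| = \dim M_C$. The simple bimodule ${}_BB_C$ lies in $\M$, being the image of $U$ under $f \mapsto f(1)$. Applying $U \ot_A -$ to (\ref{eq-epi}) gives an epimorphism $U^n \to U \ot_B U$. Since $U \ot_B -$ is exact, it follows that
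\begin{equation}\label{eq-stable}
U \ot_B \M \subseteq \M .
\end{equation}

Right multiplication makes $\M$ linear over the center $Z$ of $C$. For $M,N \in \M$, let $H = \Hom({}_BM,{}_BN)$, a $C$-$C$-bimodule by $(cfc')(x) = f(xc)c'$. Then $\Hom_{\M}(M,N) = H^C$. The subbimodule generated by $H^C$ is a direct sum of copies of $C$, so $\dim_Z H^C \leq \dim H_C < \infty$. Thus Gabber's result applies. Write $[M,N] = \dim_Z \Hom_{\M}(M,N)$.

Let $L_i$ be the simple objects, with projective covers $P_i$ and injective hulls $I_i$. Put $e_i = [L_i,L_i]$, $m = \prod_i e_i$, and
$$ P = \bigoplus_i P_i^{\,m|L_i|/e_i}, \qquad I = \bigoplus_i I_i^{\,m|L_i|/e_i}. $$
Then
\begin{equation}\label{eq-reg}
[P,M] = m|M| = [M,I] \qquad (M \in \M),
\end{equation}
since all three functions are additive on exact sequences and agree on the $L_i$. Note that a projective object $P'$ is determined up to isomorphism by the numbers $[P',L_i]$, and an injective object $I'$ by the numbers $[L_i,I']$.

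\smallskip
\emph{Step 2: duality.}
Let $X \neq 0$ be a $B$-$B$-bimodule with $X \ot_B \M \subseteq \M$, and put ${}^*X = \Hom({}_BX,{}_BB)$. Since $X \cong X \ot_B B \in \M$, the dimensions $l = \dim {}_BX$ and $r = \dim X_B$ are finite. We claim that
\begin{equation}\label{eq-dual}
l = r, \qquad {}^*X \ot_B \M \subseteq \M, \qquad X \ot_B P \cong P^{\,l}.
\end{equation}

For $0 \neq M \in \M$, the ratio $|M|/\dim {}_BM$ lies between its least and greatest values on the $L_i$. For the $j$-th tensor power of $X$ this ratio is $(r/l)^j|B|$. Hence $l = r$.

For all $B$-$C$-bimodules there is a natural $Z$-linear isomorphism
\begin{equation}\label{eq-adj}
\Hom(X \ot_B M, N) \cong \Hom(M, {}^*X \ot_B N).
\end{equation}
Since ${}^*X$ has right dimension $l$, we have $|{}^*X \ot_B I| = l\,|I|$. Let $I'$ be the largest subbimodule of ${}^*X \ot_B I$ belonging to $\M$. For $M \in \M$, eq.~(\ref{eq-adj}) gives $\Hom(M,I') \cong \Hom(X \ot_B M, I)$. This is exact in $M$ and has dimension $rm|M|$. So $I'$ is injective and $I' \cong I^r$. Then $|I'| = r|I| = l\,|I|$, which forces $I' = {}^*X \ot_B I$. Every object of $\M$ embeds in a power of $I$, so the second claim follows.

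Now $\Hom(X \ot_B P, M) \cong \Hom(P, {}^*X \ot_B M)$ is exact in $M \in \M$ and has dimension $lm|M|$. This gives the third claim.

By (\ref{eq-stable}) we may take $X = U$. Since ${}^*U \cong A$, we may then take $X = A$. We obtain $\dim {}_BA = d$ and
\begin{equation}\label{eq-P}
{}_BA_C \in \M, \qquad U \ot_B P \cong P^d \cong A \ot_B P, \qquad |U \ot_B M| = d\,|M|.
\end{equation}

\smallskip
\emph{Step 3: $P$ is injective.}
Put $h(M) = [M,P]$ and $\kappa = \max_i h(L_i)/|L_i|$. Left exactness gives $h(M) \leq h(M') + h(M/M')$ for $M' \subseteq M$. Hence $h(M) \leq \kappa|M|$ for all $M$, and the class
$$\E = \{ M \in \M : h(M) = \kappa|M| \}$$
is closed under subobjects, quotients and finite direct sums. It contains a simple object. By eqs.~(\ref{eq-adj}) and~(\ref{eq-P}),
$$h(U \ot_B M) = [M, A \ot_B P] = d\,h(M),$$
so $U \ot_B \E \subseteq \E$.

Let $\delta(M)$ be the sum of $|L|$ over the composition factors $L$ of $M$ that lie in $\E$, counted with multiplicity. Consider the additive function
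$$\epsilon(M) = \delta(U \ot_B M) - d\,\delta(M).$$
It vanishes on the simple objects in $\E$. It is nonnegative on the other simple objects, where $\delta$ vanishes. By (\ref{eq-P}), $\epsilon(P) = 0$. Every simple object occurs in $P$, so $\epsilon = 0$ identically.

Every simple object also occurs in $U$, whence $d\,\delta(B) = \delta(U) > 0$. As $B$ is simple, $B \in \E$. Then $U \cong U \ot_B B \in \E$, and $\E = \M$. So $h$ is additive, and the left exact functor $\Hom(-,P)$ is exact.

\smallskip
\emph{Step 4: conclusion.}
The object $P$ is a subquotient of a power of $U$. Being projective it embeds in that power, and being injective it is a direct summand. Since $P$ is a generator, every object of $\M$ is a quotient of a power of $U$.

Let $K \in \langle {}_AA_C \rangle$. By (\ref{eq-P}), ${}_BK_C \in \M$, so there is an epimorphism $U^q \to K$. Together with (\ref{eq-epi}) it gives epimorphisms of $A$-$C$-bimodules
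$$ A^{nq} \longrightarrow A \ot_B U^q \longrightarrow A \ot_B K \longrightarrow K. $$
The standard basis of $A^{nq}$ maps into $K^C$. Hence $K = AK^C$.
\end{proof}

For depth two, $C$ may be any semisimple ring. Here duals are available from the start, and the argument is a one-sided form of \cite[Proposition 2.3]{EO}.

\begin{prop}\label{prop-gen}
If $A \ext C$ is D2 and $C$ is semisimple, then $A_C$ is finitely generated and {\rm (G)} holds. Also $K = K^CA$ for every $K \in \langle {}_CA_A \rangle$.
\end{prop}
\begin{proof}
Choose a projection $p: {}_CA \to {}_CC$. Eq.~(\ref{eq-qb}) with $B = C$ gives $y = \sum_j t_j^1\,p(t_j^2\beta_j(y))$, so $A_C$ is finitely generated. Thus the objects of $\N = \langle {}_CA_C \rangle$ are finitely generated projective on the right and have finite length.

Write $X^* = \Hom(X_C,C_C)$. The category $\N$ contains $C$ and $A \ot_C A$. By Lemma~\ref{lem-D3}(1) it contains $\End A_C$, and hence $A^*$. Tensor product and duality are exact, so $\N$ is closed under both.

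Let $Z$ be the center of $C$, acting on the left. The bimodule $C$ is semisimple with endomorphism ring $Z$, so
$$\Hom_{\N}(X,Y) \cong \Hom_{\N}(C, Y \ot_C X^*)$$
is finitely generated over $Z$. The primitive idempotents of $Z$ split $\N$ into a finite product of categories to which Gabber's result applies. So $\N$ has a projective generator $P$ and an injective object $I \supseteq C$.

For $X \in \N$, the functor $\Hom_{\N}(-, X \ot_C I) \cong \Hom_{\N}(X^* \ot_C -, I)$ is exact, so $X \ot_C I$ is injective. Evaluation $I^* \ot_C I \to C$ is onto, because $C_C$ is a summand of $I_C$. Hence $P$ is a quotient, and so a summand, of the injective object $(P \ot_C I^*) \ot_C I$. As in Step~4 above, every object of $\N$ is a quotient of a power of $A$.

Each $K \in \langle {}_AA_C \rangle$ is a quotient of $A \ot_C K$, and therefore of a power of $A \ot_C A$. The right D2 condition now gives (G). The last statement is (G) for the opposite rings.
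\end{proof}

\section{A Jacobson-Bourbaki correspondence for finite extensions}

We can now prove the main theorem. Its hypothesis holds if $A \ext C$ is left D2, and also if $A_C$ is finitely generated.

\begin{theorem}\label{th-main}
Let $A \supseteq C$ be a ring extension such that $A \ot_C A$ is finitely generated as a right $A$-module. Then
$$ B \longmapsto \End {}_CA_B, \qquad \J \longmapsto A^{\J} $$
are mutually inverse, order-reversing bijections between the left D3 intermediate division rings of $A \supseteq C$ and the Galois left coideal subrings of $\End {}_CA_C$.
\end{theorem}
\begin{proof}
For any intermediate division ring $B$, the module $A \ot_B A$ is a quotient of $A \ot_C A$. So $A_B$ is finite dimensional by Lemma~\ref{lem-dom}(3).

Suppose $B$ is left D3. By Lemma~\ref{lem-D3}(1), $\J_B$ is a left coideal subring, finitely generated projective over $V$, with $A\J_B = \End A_B$. By Lemma~\ref{lem-density}, $A^{\J_B} = B$ and $\J_B$ is irreducible. Thus $\J_B$ is Galois.

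Conversely, let $\J$ be Galois and $B = A^{\J}$. By Lemma~\ref{lem-density}, $B$ is an intermediate division ring and $A\J = \End A_B$. In particular $\J \subseteq \J_B$ and $A\J_B = \End A_B$. By Lemma~\ref{lem-dom} we may replace $C$ by $\Cb$, and so assume that $C$ is a division ring with $A_C$ finite dimensional. Theorem~\ref{th-gen} gives (G). Lemma~\ref{lem-descent} then gives
$$ \J = (A\J)^C = (\End A_B)^C = \J_B $$
and $\End A_B \in \add {}_AA_C$. So $B$ is left D3 by Lemma~\ref{lem-D3}(2). Both maps evidently reverse inclusions.
\end{proof}

The proof also shows that flatness, though not faithful flatness, is automatic. The equality of dimensions below may be compared with Skryabin's theorem on Hopf algebra actions on division rings \cite{Sk2}.

\begin{cor}
In the situation of Theorem~\ref{th-main}, let $B$ be a left D3 intermediate division ring. Then $\dim {}_BA = \dim A_B$, and $A_V$ is flat.
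\end{cor}
\begin{proof}
After replacing $C$ by $\Cb$, Theorem~\ref{th-gen} gives the equality and (G). For $v_1,\ldots,v_n \in V$, the solutions of $\sum_i a_iv_i = 0$ form an $A$-$C$-subbimodule of $A^n$. By (G) they are $A$-linear combinations of solutions in $V^n$. This is the equational criterion for flatness.
\end{proof}

\section{Further Galois properties of depth two}

For a D2 extension we can remove the D3 restriction on $B$. Call a left $V$-submodule $\J \subseteq S$ \emph{closed} if $S/\J$ is torsionless, that is, if $\J$ is an intersection of kernels of left $V$-linear maps $S \to V$.

\begin{theorem}\label{th-all}
Let $A \supseteq C$ be a D2 extension. The maps $B \mapsto \J_B$ and $\J \mapsto A^{\J}$ are mutually inverse bijections
\begin{enumerate}
\item between all intermediate division rings and the closed irreducible left coideal subrings of $S$;
\item if $C$ is semisimple, between all semisimple intermediate rings and the closed completely reducible left coideal subrings of $S$.
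\end{enumerate}
In both cases, replacing ``closed'' by ``finitely generated projective over $V$'' gives a bijection with those of the intermediate rings that are left D3.
\end{theorem}
\begin{proof}
If there is no intermediate division ring, there is no irreducible $\J$ by Lemma~\ref{lem-density}. Otherwise we may assume in (1) that $C$ is a division ring, by Lemma~\ref{lem-dom}. In view of Lemma~\ref{lem-density}(2), it therefore suffices to treat (2). Then Proposition~\ref{prop-gen} applies. By Lemmas~\ref{lem-D3}(1) and~\ref{lem-descent}, $\End A_C \cong A \ot_V S \in \add {}_AA_C$.

Let $B$ be a semisimple intermediate ring. Choose right D2 quasibases $\gamma_i \in S$ and $u_i \in (A \ot_C A)^C$, so that $1 \ot_C x = \sum_i \gamma_i(x)u_i$. For $\alpha \in \J_B$,
$$ \alpha(xy) = \sum_i \gamma_i(x)\, u_i^1\alpha(u_i^2y), \qquad u_i^1\alpha(u_i^2-) \in \J_B. $$
So $\J_B$ is a left coideal subring. Property (G), applied to $\End A_B \subseteq \End A_C$, gives $\End A_B = A\J_B$. By Lemma~\ref{lem-density}(3), $\J_B$ is completely reducible with invariants $B$.

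To see that $\J_B$ is closed, let $\Omega$ be the kernel of $A \ot_C A \to A \ot_B A$. Then $\Omega \in \langle {}_CA_A \rangle$, so $\Omega = \Omega^CA$. An element $\alpha \in S$ is right $B$-linear iff $x \ot y \mapsto \alpha(x)y$ vanishes on $\Omega$, or equivalently on $\Omega^C$. Thus $\J_B$ is the intersection of the kernels of the $V$-linear maps $\alpha \mapsto \alpha(t^1)t^2 \in V$, for $t \in \Omega^C$.

Conversely, let $\J$ be a completely reducible left coideal subring. Then $B = A^{\J}$ is semisimple and $A\J = \End A_B$, so $\J \subseteq \J_B \subseteq A\J$. A $V$-linear map $S \to V$ vanishing on $\J$ extends to an $A$-linear map $\End A_C \cong A \ot_V S \to A$. This extension vanishes on $A\J$, hence on $\J_B$. If $\J$ is closed, it follows that $\J = \J_B$.

If instead ${}_V\J$ is finitely generated projective, Lemmas~\ref{lem-descent} and~\ref{lem-D3}(2) show that $\J = \J_B$ and that $B$ is left D3. Together with Lemma~\ref{lem-D3}(1), this proves the last assertion.
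\end{proof}

In (2), the simple artinian intermediate rings correspond to those $\J$ for which the $A\J$-module $A$ is isotypic, by Lemma~\ref{lem-density}(1).

The next corollary shows that, under the hypotheses of \cite[Theorem 6.3]{K1}, both the D3 condition on $B$ and the projectivity of $\J$ are automatic.

\begin{cor}\label{cor-ff}
Suppose $A \ext C$ is D2, $C$ is semisimple and $A_V$ is faithfully flat. Then every semisimple intermediate ring is left D3, and every completely reducible left coideal subring is finitely generated projective over $V$.
\end{cor}
\begin{proof}
Let $K \in \langle {}_AA_C \rangle$. By the proof of Proposition~\ref{prop-gen}, $K^C$ is finitely generated over the center of $C$, hence over $V$. Choose a surjection $V^n \to K^C$, and let $K'$ be the kernel of the induced map $A^n \to K$. Then $K^C \cong V^n/K'^C$. Using (G) for $K'$ and for $K$,
$$A \ot_V K^C \cong A^n/AK'^C = A^n/K' \cong K,$$
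the composite being multiplication. By faithful flatness, $K \mapsto K^C$ therefore preserves epimorphisms in $\langle {}_AA_C \rangle$.

Let $B$ be a semisimple intermediate ring and $U = \Hom(A_B,B_B)$. There are natural isomorphisms
$$ \Hom({}_A(\End A_B)_C, {}_AK_C) \cong \Hom({}_BU_C, {}_BK_C) \cong (A \ot_B K)^C. $$
The bimodule $A \ot_B K$ is a quotient of $A \ot_C K$, so it lies in $\langle {}_AA_C \rangle$ by the right D2 condition. Hence $\End A_B$ is projective in this category. It is a quotient of a power of $A$, so it lies in $\add {}_AA_C$. By Lemma~\ref{lem-D3}(2), $B$ is left D3.

Finally, let $\J$ be completely reducible and $B = A^{\J}$. We argue as in \cite{K1}. The map $A \ot_V \J \to A \ot_V \J_B \cong \End A_B$ is onto, so $\J = \J_B$ by faithful flatness. Now apply Lemma~\ref{lem-D3}(1).
\end{proof}

\section{Two counterexamples}

We first show that the finiteness hypothesis cannot be omitted from Theorem~\ref{th-main}. The same example shows that the Jacobson-Bourbaki theorem for augmented rings \cite[Theorem 6.1]{K1} does not extend to all rings.

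\begin{prop}\label{prop-BH}
Let $A$ be the algebra of bounded operators on $H = \ell^2$, and $C = \mathbb{C}$. Then $S$ has a Galois left coideal subring, free of rank two over $V = A$, but there is no left D3 intermediate division ring.
\end{prop}
\begin{proof}
A left D3 division subring would make $A$ right artinian by Lemma~\ref{lem-dom}(3). This is impossible, since $A$ has infinitely many nonzero orthogonal idempotents.

Let $(e_n)$ be the standard basis of $H$, and let $H_2$ be the Hilbert space of Hilbert-Schmidt operators, with norm $\|\cdot\|_2$. Define $g \in H_2$ by $ge_n = 2^{-n}e_n$. Choose a unitary $w$ from the Hilbert tensor product $H_2 \ot H$ onto $H$. Define $\theta \in S = \End A_{\mathbb{C}}$ by
$$ \theta(a)\xi = w(ag \ot \xi) \qquad (a \in A,\ \xi \in H). $$
Let $T: H_2 \to H_2$ be given by $T(f)\xi = w(f \ot g\xi)$. It is bounded, since $\|T(f)\|_2 = \|f\|_2\|g\|_2$, and $\theta(a)g = T(ag)$. Put $\pi(x) = w(\lambda_x \ot 1)w^*$ and $u = w(T \ot 1)w^*$, which lie in $A$. Then
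$$ \theta(xa) = \pi(x)\theta(a), \qquad \theta(\theta(a)) = u\,\theta(a), \qquad \theta(a)^*\theta(a) = \|ag\|_2^2\, 1. $$
The first two equations show that $\J = \lambda(A) + \lambda(A)\theta$ is a left coideal subring. The third shows that a nonzero $\J$-stable left ideal contains $1$, because $g$ has dense range.

It remains to check freeness. Suppose $p,q \in A$ satisfy $pa + q\theta(a) = 0$ for all $a$. Let $a$ send $e_n$ to $\xi$ and the other basis vectors to $0$. Then $\|p\xi\| \leq 2^{-n}\|q\|\,\|\xi\|$ for every $n$, so $p = 0$. The vectors $\theta(a)\xi$ span a dense subspace, so $q = 0$.
\end{proof}

The second example shows that Theorem~\ref{th-all} reaches intermediate rings that Theorem~\ref{th-main} does not. It also shows that hypotheses (c) and (d) of the introduction do not follow from (a) and (b).

\begin{prop}\label{prop-notD3}
There are fields $C \subset B$ and an embedding of $B$ in $A = M_{16}(B)$ such that $A \ext C$ is D2, while $B$ is neither left nor right D3. The ring $A$ is not augmented and $A_V$ is not faithfully flat.
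\end{prop}
\begin{proof}
Consider the following subfields of the rational function field $B = \mathbb{F}_2(s,t,z)$:
$$ k = \mathbb{F}_2(s^2,t^2,z^4), \qquad C = k(s,t), \qquad k' = k(z), \qquad F = k'(t+zs). $$
Then $B \cong C \ot_k k'$, and both $F \ext k'$ and $B \ext F$ are purely inseparable of degree two, with $B = F(s)$. All bimodules below are $k$-central and finite dimensional. The algebra $C \ot_k F \cong B \ot_{k'} F$ is the ring of dual numbers over $B$. Consequently,
\begin{equation}\label{eq-two}
\text{each $C$-$F$-bimodule is a direct sum of copies of $B$ and $C \ot_k F$,}
\end{equation}
and similarly for $F$-$C$-bimodules.

\smallskip
\emph{Construction.}
On a $B$-$B$-bimodule, let $x_1$, $x_2$, $y$ be the differences of the left and right multiplications by $s$, $t$, $z$, respectively. Using the right-hand copy of $B$ as coefficient field, define $B$-$B$-bimodules
\begin{align*}
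D_n &= (B \ot_C B)/(y^n) = B[y]/(y^n) \qquad (n = 1,2,4), \\
Y_n &= B \ot_F D_n = B[x_1,y]/(x_1^2,y^n), \\
\Gamma &= B \ot_{k'} B = B[x_1,x_2]/(x_1^2,x_2^2).
\end{align*}
Note that $Y_1 = B \ot_F B$, $Y_2 = Y_1 \ot_B D_2$ and $Y_4 = Y_1 \ot_C B$. Since $z$ and $t + zs$ lie in $F$, we have $x_2 = (z+y)x_1$ on $Y_n$. Put
$$ W = D_2 \oplus Y_1 \oplus Y_4 \oplus \Gamma, \qquad A = \End W_B \cong M_{16}(B), $$
and embed $B$ in $A$ by its left action on $W$.

Each of the four summands is a commutative Frobenius algebra over $B$, on which the left action of $B$ is by multiplications. So $W$ has a nondegenerate symmetric bilinear form for which that action is self-adjoint. Taking adjoints is an anti-automorphism of $A$ fixing $B$ pointwise. Hence the left and right D2 conditions are equivalent here, as are the left and right D3 conditions. The form also identifies $W^* = \Hom(W_B,B_B)$ with $W$ with its two actions interchanged. Thus, as $B$-$B$-bimodules,
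\begin{equation}\label{eq-Wdual}
A \cong W \ot_B W^*, \qquad W^* \cong D_2 \oplus Y_1 \oplus (B \ot_C Y_1) \oplus \Gamma .
\end{equation}

The $C$-$B$-bimodules are the modules over $C \ot_k B \cong \Gamma$, and ${}_C(D_2)_B \cong B^2$. Set
$$ \mathcal{I} = \add {}_CW_B = \add (B \oplus Y_1 \oplus Y_4 \oplus \Gamma). $$
By the Morita equivalence $- \ot_A W$, the extension $A \ext C$ is left D2 iff $A \ot_C W \in \mathcal{I}$, and $B$ is left D3 iff $A \ot_B W \in \mathcal{I}$.

\smallskip
\emph{The extension is D2.}
We apply $A \ot_C -$ to the four generators of $\mathcal{I}$. The module $A \ot_C \Gamma \cong A \ot_k B$ is free over $\Gamma$. By (\ref{eq-two}),
$$A \ot_C Y_1 = (A \ot_C B) \ot_F B \in \add(Y_1 \oplus \Gamma).$$
Applying $- \ot_C B$ gives $A \ot_C Y_4 \in \add(Y_4 \oplus \Gamma)$.

For the remaining module $A \ot_C B$, it suffices to show that ${}_CA_C$ lies in the category of $C$-$C$-bimodules
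$$\mathcal{I}' = \add(C \oplus Y_1 \oplus (C \ot_k C)).$$
By (\ref{eq-Wdual}), $W^* \in \mathcal{I}'$, and so $D_2 \ot_B W^* \cong (W^*)^2 \in \mathcal{I}'$. The summand $\Gamma \ot_B W^* \cong C \ot_k W^*$ is free over $C \ot_k C$. Finally, $Y_n \ot_B W^* = B \ot_F (D_n \ot_B W^*)$ is a sum of copies of $Y_1$ and $B \ot_k C$, by the $F$-$C$ form of (\ref{eq-two}). Hence $A \in \mathcal{I}'$, and $A \ext C$ is D2.

\smallskip
\emph{The field $B$ is not D3.}
By (\ref{eq-Wdual}), the $C$-$B$-bimodule $A \ot_B W$ has the summand
$$D_2 \ot_B Y_1 \ot_B D_2 \cong Y_2 \oplus Y_2.$$
The $\Gamma$-module $Y_n$ has radical $x_1Y_n$, and $x_1$ maps $Y_n/x_1Y_n$ bijectively onto it. The operator $x_1^{-1}x_2$ on $Y_n/x_1Y_n = B[y]/(y^n)$ is multiplication by $z+y$, a single Jordan block. A decomposition of $Y_n$ would decompose this operator, so $Y_n$ is indecomposable.

Now $Y_2$ has dimension $4$ over $B$, whereas $B$, $Y_1$, $Y_4$ have dimensions $1$, $2$, $8$. Also $Y_2$ is not isomorphic to the indecomposable module $\Gamma$, since $x_1x_2Y_2 = 0$. By the Krull-Schmidt theorem, $Y_2 \notin \mathcal{I}$. So $B$ is not left D3.

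By Corollary~\ref{cor-ff}, $A_V$ is not faithfully flat. The simple ring $A$ has zero divisors, so it is not augmented.
\end{proof}

We end with a case that we have not decided. The ring in Proposition~\ref{prop-BH} satisfies ${}_AA \cong {}_AA^2$. We do not know whether the conclusion of Theorem~\ref{th-main} holds for every subring $C$ of a stably finite ring $A$. By that theorem, a counterexample could be neither left D2 nor finitely generated as a right $C$-module.

\begin{thebibliography}{99}

\bibitem{CG} J.~Cuadra and J.~G\'omez-Torrecillas, Galois corings and a Jacobson-Bourbaki type correspondence, \textit{J. Algebra} \textbf{308} (2007); arXiv:math/0506291.

\bibitem{D} P.~Deligne, Cat\'egories tannakiennes, in: \textit{The Grothendieck Festschrift}, vol.~II, Birkh\"auser, 1990, 111--195.

\bibitem{EGSV} L.~El Kaoutit, A.~Ghobadi, P.~Saracco and J.~Vercruysse, Correspondence theorems for Hopf algebroids with applications to affine groupoids, arXiv:2211.07756.

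\bibitem{EO} P.~Etingof and V.~Ostrik, Finite tensor categories, \textit{Mosc. Math. J.} \textbf{4} (2004), 627--654.

\bibitem{J} N.~Jacobson, \textit{Basic Algebra II}, Freeman, 1980.

\bibitem{K1} L.~Kadison, Depth three towers and Jacobson-Bourbaki correspondence, arXiv:0706.1215.

\bibitem{K2} L.~Kadison, Finite depth and Jacobson-Bourbaki correspondence, \textit{J. Pure Appl. Algebra} \textbf{212} (2008); arXiv:0707.3756.

\bibitem{KS} L.~Kadison and K.~Szlach\'anyi, Bialgebroid actions on depth two extensions and duality, \textit{Adv. Math.} \textbf{179} (2003), 75--121.

\bibitem{MY} A.~Masuoka and T.~Yanai, Hopf module duality applied to X-outer Galois theory, \textit{J. Algebra} \textbf{265} (2003), 229--246.

\bibitem{NV} D.~Nikshych and L.~Vainerman, A Galois correspondence for II$_1$ factors and quantum groupoids, \textit{J. Funct. Anal.} \textbf{178} (2000), 113--142.

\bibitem{Sk1} S.~Skryabin, Projectivity and freeness over comodule algebras, \textit{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2597--2623.

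\bibitem{Sk2} S.~Skryabin, The left and right dimensions of a skew field over the subfield of invariants, \textit{J. Algebra} \textbf{482} (2017).

\bibitem{Sw} M.~Sweedler, The predual theorem to the Jacobson-Bourbaki theorem, \textit{Trans. Amer. Math. Soc.} \textbf{213} (1975), 391--406.

\end{thebibliography}

\end{document}
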